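\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}[subsection]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Conj}[Theo]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\zp}{\mathbb Z_p}\newcommand{\Oc}{\mathcal O}\newcommand{\Lc}{\mathcal L}
\newcommand{\Xc}{\mathcal X}\newcommand{\Uc}{\mathcal U}
\newcommand{\m}{\mathfrak m}\newcommand{\aid}{\mathfrak a}
\newcommand{\z}{\mathbf z}\newcommand{\w}{\mathbf w}
\newcommand{\rhobar}{\bar\rho}\newcommand{\s}{\sigma}
\newcommand{\Iw}{\mathrm{Iw}}\newcommand{\tw}{\mathrm{tw}}\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\RG}{\mathrm R\Gamma}\newcommand{\cz}{{}_cz}
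\DeclareMathOperator{\Det}{Det}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\carac}{char}
\DeclareMathOperator{\per}{per}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\mom}{mom}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Eul}{Eul}
\title{The Equivariant Tamagawa Number Conjecture\\ over Hecke algebras without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fouquet's theorem: the universal zeta element lies in the
fundamental line over the $p$-adic Hecke algebra, and generates it as soon as Kato's
main conjecture holds for one form. The residual representation is only required to be
irreducible. The element is constructed in the course of the proof from Kato's classes
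at finite level. Neither Taylor--Wiles systems nor the $p$-adic Langlands correspondence
are used.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}
\subsection{Zeta elements for congruent modular forms}
Let $p$ be an odd prime. Kato's generalized main conjecture \cite{Kato93}, also called the
Equivariant Tamagawa Number Conjecture (ETNC), asks that the $L$-values in a $p$-adic
family of motives all come from one basis of one invertible module. We consider the family
of all modular forms with a given residual representation.

Let $\Sigma$ be a finite set of primes containing $p$, and let $\rhobar$ be an irreducible
modular representation of $G_\Q$ on $\bar\F_p^2$, unramified outside $\Sigma$. Let $R$ be
the local $p$-adic Hecke algebra attached to $(\rhobar,\Sigma)$, and $T$ its Galois
representation. The \emph{fundamental line} is
\[
\Delta_\Sigma=\Det_R^{-1}\RG(\Z[1/\Sigma],T)\otimes_R(T^-)^{-1}.
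\]
Precise definitions and statements are in sections \ref{SecHecke} and \ref{SubMain}.

\begin{Theo}\label{TheoIntro}
There is a unique element $\z_\Sigma\in\Delta_\Sigma$ which specializes, on the cyclotomic
line through every modular point, to Kato's zeta morphism with the Euler factors at
$\Sigma$ removed. It computes the critical $L$-values of all the forms in the family.
The following are equivalent.
\begin{enumerate}
\item Kato's main conjecture holds at one modular point.
\item The element $\z_\Sigma$ is a basis of $\Delta_\Sigma$.
\item Kato's main conjecture holds at every modular point.
\end{enumerate}
\end{Theo}

This is the main theorem of Fouquet \cite[Theorems 1.1.1 and 4.1.1]{Fou16}. He assumes in
addition that $\rhobar$ stays irreducible over the quadratic subfield of $\Q(\mu_p)$, that
its semisimplification at $p$ is not scalar, and that its image has order divisible by $p$.
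We need none of these conditions.

The obstacle is that $R$ need not be normal, so integrality cannot be tested form by form.
Fouquet resolves the singularities of $R$ by Taylor--Wiles patching. The revised version
\cite{Fou25} uses Taylor--Wiles--Kisin systems, under hypotheses on the image and on the
local deformations. Fouquet and Wan \cite{FW} descend from a power series ring underlying
$R$, and Bullach and Burns \cite{BB} develop the theory of Euler systems over Gorenstein
rings. Before any of these methods applies, one needs a zeta morphism over $R$ with the
exact interpolation property. This was constructed by Nakamura \cite{Nak} and by Colmez
and Wang \cite{CW}, in both cases through completed cohomology and the $p$-adic Langlands
correspondence.

The proof below replaces both steps. Its inputs on zeta elements all come from
\cite{Kato04}, and concern one form or one modular curve at a time. The only Selmer bound
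it quotes is Kato's divisibility with $p$ inverted, in weight $3$. It uses no
ring-theoretic property of $R$ beyond its definition.

\subsection{Outline of the proof}
\subsubsection{Laurent coefficients}
At a modular point $x$, Kato's class is $\lambda_x$ times a vector of minors, where
$\lambda_x$ is a quotient of power series in the cyclotomic variable $Y$. The main
conjecture at $x$ says that $\lambda_x$ is a unit. Expand
$\lambda_x=\sum_{i\in\Z}a_i(x)Y^i$. We show that each function $x\mapsto a_i(x)$ is given
by an element $a_i$ of $R$. Kato's divisibility then gives $a_i=0$ for $i<0$, and the
theorem follows because $R$ is local.

\subsubsection{Tame norms and generic matrices}
First we show that $a_i$ preserves the integral cohomology of every modular curve
(proposition \ref{PropNorm}). After localization at $p$, Kato's class is a norm from
almost all tame cyclotomic fields. With enough auxiliary primes, the matrix that computes
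Galois cohomology deforms to the \emph{generic} matrix of its size. The kernel of the
generic matrix is generated by its minors, whatever the coefficients.

The idea of localizing at $p$ and controlling cup products with tame characters by
commutators is not ours. Xu \cite{Xu} uses it to bound $\mu$-invariants over a discrete
valuation ring. He traces it to work of Fan and Wan and to a manuscript of OpenAI, which we
know through his account \cite[\S\S1.5, 1.7]{Xu}. Lemma \ref{LemCup} is a variant of
\cite[Proposition 4.1]{Xu}, and its cochain formula is the usual one for height pairings
\cite[Chapter 11]{Nek}. What we add is the simultaneous use of many primes, which removes
every restriction on the coefficient ring.

\subsubsection{N\'eron differentials}
Next we show that an element which preserves the cohomology at \emph{all} levels lies in
$R$ (proposition \ref{PropSat}). Indeed, it preserves N\'eron differentials, and a form
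with integral $q$-expansion becomes a N\'eron differential when the level at $p$ is large
enough. This step takes the place of the $p$-adic Langlands correspondence. For levels not
divisible by $p^2$, the link between saturation and $q$-expansions is classical \cite{ARS}.
The role of the different on the other components of the special fibre is familiar from
work on the Manin constant \cite{CNS}. The reformulation of Kato's classes as a map on the
cohomology of a modular curve goes back to Fukaya and Kato \cite{FK}.

\subsubsection{Organization}
Section \ref{SecKato} reviews Kato's results. Section \ref{SecHecke} states the
conjectures over the Hecke algebra, and section \ref{SecProof} contains the main theorem
and its proof. An appendix fixes conventions on determinants.

\subsubsection*{Notations}
We write $G_\Sigma$ for the Galois group of the maximal extension of $\Q$ unramified
outside $\Sigma\cup\{\infty\}$, and $H^i_\Sigma(-)$ for $H^i(\Z[1/\Sigma],-)$. The
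arithmetic Frobenius at $\ell$ is $\s_\ell$ and its inverse is $\Fr_\ell$. The eigenspaces
of complex conjugation on $M$ are $M^\pm$.

Let $\Gamma=\Gal(\Q_\infty/\Q)$ be the group of the cyclotomic $\zp$-extension and
$\Lambda=\zp[[\Gamma]]=\zp[[Y]]$. Put $M_\Iw=M\hat\otimes\Lambda$, with $g$ acting on
$\Lambda$ by $[g]^{-1}$. For a character $\theta$ of $\Gamma$, let $\Tw_\theta$ be the ring
automorphism $[g]\mapsto\theta(g)[g]$. The $p$-adic completion of $\Lambda_{(p)}$ is
\[
\Lc=\Big\{\sum_{i\in\Z}a_iY^i\ :\ a_i\in\zp,\ a_i\to0\text{ as }i\to-\infty\Big\}.
\]
It is flat over $\Lambda$. For $M$ of finite type over $\zp$, put $M_\Lc=M\otimes\Lc$. We
use the following fact repeatedly.
\begin{equation}\label{EqTransc}
\text{An element $\neq1$ of $\Gamma$ is transcendental over $\F_p$ in $\Lc/p=\F_p((Y))$.}
\end{equation}

\section{Zeta elements with coefficients in $\Lambda$}\label{SecKato}
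\subsection{The zeta morphism of a newform}
Let $f$ be a newform of weight $k\geq2$ and $f^*$ its conjugate. Let $E/\Q_p$ be a finite
extension containing its eigenvalues, with ring of integers $\Oc$; we enlarge $E$ freely.
Let $V(f)$ be the $p$-adic realization, on which $\Fr_\ell$ has trace $a_\ell(f)$. Let
$V=V(f)(r)$, let $L\subset V$ be a stable lattice, assumed residually irreducible, and let
$t$ be a basis of $L^-$. Write $H^i_p(L_\Iw)=H^i(\Z[1/p],j_*L_\Iw)$.

\begin{Theo}[{Kato \cite[Theorems 12.4 and 12.5]{Kato04}}]\label{TheoKato}\leavevmode
\begin{enumerate}
\item There is a linear map $\gamma\mapsto z_\gamma$ from $V(f)$ to its Iwasawa cohomology
over $\Q(\mu_{p^\infty})$ with the following property. Let $\gamma$ be a rational Betti
class and $1\leq s\leq k-1$. The dual exponential $y_n$ of the image of $z_\gamma$ in
$H^1(\Q(\mu_{p^n}),V(f)(k-s))$ is a rational de Rham class over $\Q(\mu_{p^n})$. For every
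character $\chi$ of $\Gal(\Q(\mu_{p^n})/\Q)$,
\begin{equation}\label{EqPer}
\sum_\s\chi(\s)\per(\s y_n)^\pm=(2\pi i)^{k-s-1}L_{\{p\}}(f^*,\chi,s)\,\gamma^\pm,
\qquad\pm=(-1)^{k-s-1}\chi(-1).
\end{equation}
An Iwasawa class is determined by these dual exponentials, for any one value of $s$.
\item The $\Oc_\Iw$-module $H^1_p(L_\Iw)$ is torsion-free of rank one, and $H^2_p(L_\Iw)$
is torsion. Twisting $z_\gamma$ by $\zp(r)$ and corestricting to $\Q_\infty$ gives a
non-zero map $z_V:V^-\to H^1_p(L_\Iw)[1/p]$.
\item If $k\geq3$, the fractional ideal
$\aid_V=\carac\big(H^1_p(L_\Iw)/z_V(t)\big)\carac\big(H^2_p(L_\Iw)\big)^{-1}$
is contained in $\Oc_\Iw[1/p]$.
\end{enumerate}
\end{Theo}

\emph{Kato's main conjecture} for $V$ is the equality $\aid_V=\Oc_\Iw$
\cite[Conjecture 12.10]{Kato04}. If $V$ is unramified outside $\Sigma$, put
\[
\Eul_\ell(V)=\det\big(1-\Fr_\ell\mid V_\Iw^*(1)^{I_\ell}\big)\in\Oc_\Iw,\qquad
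z^\Sigma_V=\prod_{\ell\in\Sigma\setminus\{p\}}\Eul_\ell(V)\cdot z_V.
\]
These factors interpolate the Euler factors of the $L$-function in \eqref{EqPer}.

\begin{Lem}\label{LemTwist}
Let $V=V(f)(r)$ and $V'=V(f')(r')$. Suppose that $V'=V\otimes\theta^{-1}$ for a character
$\theta$ of $\Gamma$. Then $1\otimes\Tw_\theta:V_\Iw\to V'_\Iw$ carries $z_V^\Sigma$ to
$z_{V'}^\Sigma$.
\end{Lem}
\begin{proof}
The Euler factors correspond, and Tate twists are built into the definition of $z_V$. It
remains to compare the classes $z_\gamma$ for $f$ and $f'$, where
$V(f')\simeq V(f)\otimes\psi$ and $\psi$ is a Dirichlet character of $p$-power conductor.

On a modular curve of full level, multiply by the locally constant function $\psi^{-1}$
of the Weil pairing. This gives an isomorphism $\Theta$ between the motives of $f$ and $f'$
over $\Q(\mu_{p^\infty})$, with $\s(\Theta)=\psi(\s)\Theta$. It commutes with dual
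exponentials and periods, and $\s(\Theta y_n)=\psi(\s)\Theta(\s y_n)$. So \eqref{EqPer} for
$(f,\chi\psi,\gamma)$ shows that $\Theta z_\gamma$ satisfies \eqref{EqPer} for
$(f',\chi,\Theta\gamma)$. Hence $\Theta z_\gamma=z_{\Theta\gamma}$.
\end{proof}

\subsection{Classes on modular curves}
Let $N\geq5$ be an integer whose set of prime divisors is $\Sigma$. Let $\mathbf E$ be the
universal elliptic curve and
\[
H(N,k)=H^1\big(Y_1(N)_{\bar\Q},\Sym^{k-2}T_p\mathbf E\big)(1).
\]
Let $\xi\in\SL_2(\Z)$, let $P\in\Z[e_1,e_2]$ be homogeneous of degree $k-2$, and let $c>1$
be an integer congruent to $1$ modulo $6N$. Kato defines classes
\[
\delta_N(P,\xi)\in H(N,k),\qquad\cz_N(P,\xi)\in H^1_\Sigma(H(N,k)_\Iw)
\]
(see \cite[\S\S4.7, 5.5, 8.4, 8.9]{Kato04}). Modulo $p^n$ they are obtained as follows. Pass
to a curve of sufficiently divisible full level supported on $\Sigma$, where $\mathbf E[p^n]$
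has a tautological basis $e_1,e_2$. Take the class of the path from $0$ to $i\infty$,
respectively the Chern class of the symbol of two $c$-smoothed Siegel units, twisted by
$\zp(-1)$. Multiply by $P(e_1,e_2)$, apply $\xi^*$, and take the trace to $Y_1(N)$,
respectively to $Y_1(N)$ over the layers of $\Q_\infty$. For $P=e_1^{j-1}e_2^{k-j-1}$, these
come from Kato's $\delta_{1,N}(k,j,\xi)$ and ${}_{c,c}z^{(p)}_{1,N,p^a}(k,1,j,\xi,\Sigma)$.
Below, $T'(\ell)$ and $\Delta'(\ell)$ are Kato's dual Hecke and diamond operators.

\begin{Theo}[Kato]\label{TheoCurve}\leavevmode
\begin{enumerate}
\item The class $\delta_N(P,\xi)$ depends on $\xi$ only modulo $N$. These classes span
$H(N,k)[1/p]$. For $k=2$ they generate $H(N,2)$.
\item Let $k=2$, and let $m$ be squarefree and prime to $cN$. Then
\[
\prod_{\ell\mid m}\big(1-T'(\ell)\ell^{-1}\s_\ell^{-1}
+\Delta'(\ell)\ell^{-1}\s_\ell^{-2}\big)\cdot\cz_N(1,\xi)
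\]
is the corestriction of a class in $H^1(\Z[1/\Sigma m,\mu_m],H(N,2)_\Iw)$.
\item Let $f$ have weight $k$ and level dividing $N$, and let $V=V(f)(k-1)$. Let
$\pi:H(N,k)\to V$ be the trace to the level of $f$ followed by the projection to $V$. If
$k=2$, the trace may be taken along any degeneracy map. For a monomial $P$ there are integers
$u,v$, depending only on $P$, such that
\[
\pi\big(\cz_N(P,\xi)\big)=(c^2-c^u\s_c)(c^2-c^v\s_c)\,z_V^\Sigma\big(\pi\delta_N(P,\xi)^-\big).
\]
\end{enumerate}
\end{Theo}
\begin{proof}
Assertion 1 is the theorem of Manin and Ash--Stevens \cite[\S5.5, Theorem 13.6]{Kato04}.
Assertion 2 is \cite[Proposition 8.10]{Kato04}. For the standard trace, assertion 3 is
\cite[Lemma 13.10(2), Proposition 8.12]{Kato04}.

The other degeneracy maps are handled in the same way. By
\cite[\S5, Theorems 5.6 and 9.6]{Kato04}, the dual exponentials of $\cz_N(1,\xi)$ satisfy
\eqref{EqPer} on $Y_1(N)$ itself, with $\gamma=\delta_N(1,\xi)$. The $L$-value is replaced
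by the operator $\sum_{(n,N)=1}\chi(n)T'(n)n^{-s}$ at $s=1$, multiplied by the value at
$\chi$ of the factor involving $c$. The map $\pi$ commutes with dual exponentials and
periods, and turns $T'(n)$ into $a_n(f^*)$. So the two sides have the same dual exponentials.
\end{proof}

\begin{Lem}\label{LemMom}
Fix $k\geq2$. There are polynomials $P_\xi$, for $\xi\in\SL_2(\Z)$, and maps
$\mom_n:H(Np^n,2)\to H(N,k)/p^n$ commuting with $G_\Sigma$ and with $T'(\ell)$ for
$\ell\notin\Sigma$, such that
\[
\mom_n\delta_{Np^n}(1,\xi)=\delta_N(P_\xi,\xi),\qquad\mom_n\cz_{Np^n}(1,\xi)=\cz_N(P_\xi,\xi)
\]
modulo $p^n$ whenever $c\equiv1\bmod6Np^n$. The classes $\delta_N(P_\xi,\xi)$ span
$H(N,k)[1/p]$.
\end{Lem}
\begin{proof}
The section $e_2$ of $\mathbf E[p^n]$ is defined on $Y_1(Np^n)$. Let $\mom_n$ be
multiplication by $e_2^{k-2}$ followed by the trace to $Y_1(N)$. It is Galois equivariant.
It commutes with $T'(\ell)$ because the isogenies defining this operator preserve $e_2$
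(compare \cite[Lemma 8.8]{Kato04}).

Let $P_\xi=((\xi^{-1})^*e_2)^{k-2}$, a power of a linear form whose coefficients are, up to
sign, entries of $\xi$. The two identities are then the projection formula. A residue class
of $\SL_2(\Z)$ modulo $N$ is Zariski dense in $\SL_2$. So as $\xi$ runs through it, the
$P_\xi$ span all polynomials of degree $k-2$ over $\Q$. Now apply theorem \ref{TheoCurve}(1).
\end{proof}

\section{The ETNC over Hecke rings}\label{SecHecke}
\subsection{Galois representations}\label{SubGal}
Realize $\rhobar$ on a vector space $\bar T$ over the field $\F$ generated by its traces.
Let $R^{\rm univ}$ be its universal deformation ring as a representation of $G_\Sigma$. A
\emph{modular point} $x=(f,r)$ is a homomorphism $R^{\rm univ}\to\Oc$ whose representation
$T_x$ is a lattice in $V_x=V(f)(r)$. We write $z_x^\Sigma$ and $\aid_x$ for the objects
attached to $V_x$.

Let $(R,\m)$ be the image of $R^{\rm univ}$ in the product of the rings $\Oc$ over the
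points $(f,1)$ of weight $2$, and let $T$ be the representation over $R$. Let $R_N$ be the
quotient obtained from the forms of level dividing $N$. It is the local factor at $\rhobar$
of the Hecke algebra of $X_1(N)$ outside $\Sigma$, with $T'(\ell)$ the trace of $\s_\ell$.
We have $R=\varprojlim R_N$.

The $p$-adic Hecke algebra of level $Np^\infty$ is independent of the weight $k\geq2$, by an
isomorphism that respects the Hecke operators \cite[Theorem 3.2]{Hida}. Therefore:
\begin{equation}\label{EqDense}
\text{for each $k\geq2$, the points $(f,k-1)$ of weight $k$ factor through $R$ and
separate its elements.}
\end{equation}

The points of weight $2$ are stable under twist by characters of $\Gamma$ of finite order.
Hence $T_\Iw$ is classified by a map $\tw:R\to R_\Iw$, which is a section of the
augmentation. For a point $x$ of $R$, the map $x_\Iw=(x\otimes1)\circ\tw:R\to\Oc_\Iw$
classifies $T_{x,\Iw}$. Every modular point is the twist, by a character of $\Gamma$, of a
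point $(f,k-1)$. So every modular point factors through $R$. As $R$ is stable under twists,
it is the algebra denoted $\mathbf T_{\Sigma,\Iw}$ in \cite{Fou16}.

Let $H_N$ be the localization of $H(N,2)$ at $\m$. It is a direct summand of the Tate
module of $J_1(N)$, because $\rhobar$ is irreducible. The traces along the degeneracy maps
identify $H_N\otimes E$ with a sum of copies of the $V_x$, for $x:R_N\to E$. So $R[G_\Sigma]$
acts on $H_N$ through its image in $\End_R(T)$, which is all of $\End_R(T)$ by Burnside's
theorem and Nakayama's lemma. Fix a basis $t$ of $T^-$. By Morita equivalence (compare
\cite{Car}),
\[
H_N=T\otimes_RM_N,\qquad M_N=H_N^-,
\]
where $M_N$ is identified with $t\otimes M_N$.

\subsection{Fundamental lines and Euler factors}\label{SubLines}
Represent $\RG(\Z[1/\Sigma],T)$ by a matrix $d:R^{h_0+1}\to R^{h_0}$ in degrees $1$ and $2$,
and let $w\in\ker d$ be its vector of signed maximal minors (appendix \ref{App}). These
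choices and $t$ give a basis $\mathbf e$ of $\Delta_\Sigma$. For a local homomorphism
$\psi:R\to S$, the module $\Delta_\Sigma\otimes_\psi S$ is the fundamental line of
$T_\psi=T\otimes_\psi S$. It carries the canonical map
\[
\iota_\psi:\Delta_\Sigma\otimes_\psi S\to\Hom_S\big(T_\psi^-,H^1_\Sigma(T_\psi)\big),
\qquad\mathbf e\mapsto\big(t\mapsto\psi(w)\big).
\]
Identify $T_\Iw$ with $T\otimes_{\tw}R_\Iw$ so that $t$ corresponds to $t$. Put
$\w=\tw(w)$ and $w_x=x_\Iw(w)$. For an $R$-module $M$ of finite type over $\zp$, we have
\[
H^1_\Sigma\big((T\otimes M)_\Iw\big)=\ker\big(\tw(d)\mid M_\Iw^{h_0+1}\big),
\]
functorially in $M$.

Let $p\in\Sigma_0\subset\Sigma$. There is an exact triangle
\begin{equation}\label{EqTri}
\RG(\Z[1/\Sigma_0],j_*T_\psi)\to\RG(\Z[1/\Sigma],T_\psi)\to
\bigoplus_{\ell\in\Sigma\setminus\Sigma_0}
\big[H^1(I_\ell,T_\psi)\xrightarrow{1-\s_\ell}H^1(I_\ell,T_\psi)\big],
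\end{equation}
with the last term in degrees $1$ and $2$. Suppose that $T_\psi$ is unramified outside
$\Sigma_0$, or that $\psi$ is $x$ or $x_\Iw$ for a modular point $x$. Then the last term
has canonically trivial determinant. So the fundamental lines of $T_\psi$ for $\Sigma$ and
for $\Sigma_0$ are canonically isomorphic. The module $H^1(I_\ell,T_\psi)$ is free and dual
to $T_\psi^*(1)^{I_\ell}$, after inverting $p$ in the second case. Computing the minors of a
block triangular matrix gives
\begin{equation}\label{EqEuler}
\iota_\psi^{\Sigma}=\prod_{\ell\in\Sigma\setminus\Sigma_0}
\det\big(1-\Fr_\ell\mid T_\psi^*(1)^{I_\ell}\big)\cdot\iota_\psi^{\Sigma_0}.
\end{equation}

\begin{Lem}\label{LemLambda}
For each modular point $x$ we have $w_x\neq0$, and there is a unique
$\lambda_x\in\Frac\Oc_\Iw$ with
\[
z_x^\Sigma(t)=\lambda_xw_x.
\]
It generates $\aid_x$. The map $\iota=\iota_{\rm id}$ is injective, and it is bijective over
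the total ring of fractions of $R$.
\end{Lem}
\begin{proof}
Take $\psi=x_\Iw$ and $\Sigma_0=\{p\}$ in \eqref{EqTri}. By \eqref{EqTransc}, $1-\s_\ell$ is
injective and its cokernel has $\mu$-invariant zero. So this cokernel has characteristic
ideal $(\Eul_\ell(V_x))$. Hence $H^1_\Sigma=H^1_p$ and
$\carac H^2_\Sigma=\carac H^2_p\cdot\prod_\ell\Eul_\ell(V_x)$. In particular $w_x\neq0$. By
the Smith normal form, $w_x$ generates $\carac(H^2_\Sigma)H^1_\Sigma$ at each prime of height
one. This gives $(\lambda_x)=\aid_x$.

If $a\in R$ kills $w$, then $x_\Iw(a)=0$ for all $x$, so $a=0$. The ideal of maximal minors
of $d$ therefore contains a non-zero-divisor, which proves the last assertion.
\end{proof}

\subsection{The two conjectures}
\begin{Conj}[weak ETNC]\label{ConjWeak}
There is an element $\z_\Sigma\in\Delta_\Sigma$ such that
$\iota_{x_\Iw}(\z_\Sigma)=z_x^\Sigma$ for every modular point $x$.
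\end{Conj}
\begin{Conj}[ETNC]\label{ConjStrong}
Moreover, $\z_\Sigma$ is a basis of $\Delta_\Sigma$.
\end{Conj}
Writing $\z_\Sigma=\lambda_0\mathbf e$, the condition in conjecture \ref{ConjWeak} reads
$x_\Iw(\lambda_0)=\lambda_x$. So $\z_\Sigma$ is unique if it exists.

\paragraph{Remarks:}
(i) In \cite[\S3.4.3]{Fou16}, the conjectures compare the determinant of cohomology with
the module generated by the universal zeta class, over the total ring of fractions. The weak
form is an inclusion and the strong form an equality. By lemma \ref{LemLambda} these are the
statements above, the class being $\iota(\z_\Sigma)(t)$. It is introduced there through
completed cohomology. We characterize it by its modular specializations, and its existence is
part of what we prove.

(ii) One normalization differs. The paper \cite{Fou16} imposes a support condition at the
primes $\ell\neq p$ of $\Sigma$ and pairs it with the Euler factors of $T$. Kato's classes
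are imprimitive by the Euler factors of $T^*(1)$. By \eqref{EqEuler}, the complex which
matches these is $\RG(\Z[1/\Sigma],T)$. We read the conjectures in this normalization, as in
\cite{FW}. The two fundamental lines are canonically isomorphic, since $\RG(\Q_\ell,T)$ is,
up to shift, the cone of an endomorphism of the perfect complex $\RG(I_\ell,T)$.

\section{The main theorem and its proof}\label{SecProof}
\subsection{Statement and consequences}\label{SubMain}
\begin{Theo}\label{TheoMain}
Let $p$ be odd and let $\rhobar$ be irreducible and modular. Then conjecture \ref{ConjWeak}
holds. Conjecture \ref{ConjStrong} is equivalent to Kato's main conjecture at any one modular
point, and hence to Kato's main conjecture at all of them.
\end{Theo}

\begin{Cor}\label{CorSpec}
For every local homomorphism $\psi:R\to S$, the specialization of the universal zeta class
is the image of the element $\z_\Sigma\otimes1$ of the fundamental line of $T_\psi$. This
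element is a basis if conjecture \ref{ConjStrong} holds.

If $T_\psi$ is a lattice in $V(f)(k-s)\otimes\chi$, with $1\leq s\leq k-1$ and $\chi$ a
Dirichlet character of $p$-power conductor, then its fundamental line is canonically the one
over $\Z[1/p]$. The image of $\z_\Sigma\otimes1$ under the dual exponential and the period
map is then $L_{\{p\}}(f^*,\chi,s)$, normalized as in \eqref{EqPer}.
\end{Cor}
\begin{proof}
The first part is base change. For the second, let $x$ be a modular point attached to $f$ of
which $\psi$ is a twist by a character of $\Gamma$. By \eqref{EqEuler}, the image of
$\z_\Sigma$ in the fundamental line of $T_{x,\Iw}$ over $\Z[1/p]$ gives the primitive morphism
$z_{V_x}$. The triangle \eqref{EqTri} commutes with specialization of $\Lambda$, on which
$I_\ell$ acts trivially. Now apply \eqref{EqPer}.
\end{proof}
The first part applies in particular to classical Hecke algebras of any weight, to their
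Iwasawa algebras, and to the irreducible components of $R$.

\begin{Cor}\label{CorKnown}
Conjecture \ref{ConjStrong} holds if there is a modular point $(f,1)$ with
$f\in S_k(\Gamma_0(N))$ a newform and $p\nmid N$, of one of the following kinds.
\begin{enumerate}
\item The form $f$ is ordinary at $p$, $k\equiv2\bmod p-1$, and $\rhobar$ is ramified at a
prime dividing $N$ exactly once.
\item The weight is $2$, $N$ is squarefree, $f$ has rational coefficients and $a_p(f)=0$.
\end{enumerate}
\end{Cor}
\begin{proof}
Kato's main conjecture is known at such a point. In the first case this is
\cite[Theorem 3.29]{SU} and \cite{Ski}, translated by \cite[\S17.13]{Kato04}. The second case
is the theorem announced by Wan \cite{Wan}; see \cite{BSTW} and \cite[Theorem A]{CLW}.
\end{proof}
Condition 5 of \cite[Theorem 1.1.1]{Fou16} includes the main conjecture at one point.
Conditions 3 and 4 serve there only to produce such a point from \cite{SU} and \cite{Wan}. We
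use these theorems on a single form in the same way and do not reprove them. They are quoted
in \cite[\S2.3.3]{Fou16} with no congruence on $k$ and no choice of Teichm\"uller branch,
whereas corollary \ref{CorKnown} keeps to the range of the cited sources. Theorem
\ref{TheoMain} applies unchanged to any wider version; for other weights see
\cite[\S1.1]{FW} and \cite[Theorem C]{Xu}.

\subsection{Norms from tame cyclotomic fields}
Put $\kappa=\F((Y))$, $W=\bar T_\Iw[1/Y]$ and $W'=\Hom_\kappa(W,\kappa(1))$. Local and global
duality hold for these coefficients: invert $Y$ in \cite[\S\S5.2, 5.4]{Nek}. By
\eqref{EqTransc}, if $\s$ has non-trivial image in $\Gamma$, then $\s-1$ is invertible on $W$,
$W'$ and their Tate twists. So $H^0(\Q_v,W')=0$ for every prime $v$, and $\RG(\Q_\ell,W')$ is
acyclic for $\ell\neq p$. Also, enlarging $\Sigma$ does not change the cohomology of $W$, nor
that of $(T\otimes M)_\Iw$ after tensoring with $\Lc$; we make these identifications
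tacitly.

For a prime $\ell\equiv1\bmod p$, let $\chi_\ell$ be a non-zero character with values in $\F_p$
and conductor $\ell$.

\begin{Lem}\label{LemCup}
Fix $\nu\geq1$ and a finite set of primes containing $\Sigma$. As $\ell$ runs through the
primes $\ell\equiv1\bmod p^\nu$ outside this set, the cup products with $\chi_\ell$ span
$\Hom_\kappa(H^1_\Sigma(W),H^2_\Sigma(W))$.
\end{Lem}
\begin{proof}
The dual of $H^2_\Sigma(W)$ is the space of everywhere locally trivial classes in
$H^1_\Sigma(W')$. Suppose that the lemma fails. Then there are cocycles
$\alpha_1,\dots,\alpha_s$ of $W$ with independent classes, and cocycles $\beta_1,\dots,\beta_s$
of $W'$ with non-zero, locally trivial classes, such that $s\geq1$ and
\begin{equation}\label{EqVanish}
\sum_i(\chi_\ell\cup\alpha_i,\beta_i)=0\quad\text{for all the primes $\ell$ considered.}
\end{equation}

\emph{A formula for this sum.} The class of $\sum\alpha_i\cup\beta_i$ in $H^2_\Sigma(\kappa(1))$
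is locally trivial. It is therefore zero, by the Hasse principle for the Brauer group. Write
$\sum\alpha_i\cup\beta_i=d\phi$ for a continuous cochain $\phi$ on $G_\Sigma$. At each prime
$v$, write $\beta_i=db_{i,v}$ with $b_{i,v}\in W'$. Then
\[
\phi_v=\phi+\sum_i\alpha_i\cup b_{i,v}
\]
is a cocycle, with class in $H^1(\Q_v,\kappa(1))=\Q_v^\times\otimes\kappa$. Adding to $\phi$
multiples of the Kummer cocycles of the primes in $\Sigma$, we arrange that $\phi_v$ has
valuation zero for all $v\in\Sigma$.

By the definition of the duality pairing, the sum \eqref{EqVanish} is
$\pm\sum_{v\in\Sigma\cup\{\ell\}}\inv_v(\chi_\ell\cup\phi_v)$. The terms with $v\in\Sigma$
vanish, since $\chi_\ell$ is unramified there. At $\ell$, the cocycle $\phi_\ell$ is an
unramified homomorphism and $\chi_\ell$ is ramified. So \eqref{EqVanish} says that
$\phi_\ell(\s_\ell)=0$. In other words, the function
\[
\Phi(\s)=\phi(\s)+\sum_i\big\langle\alpha_i(\s),\,\s(\s-1)^{-1}\beta_i(\s)\big\rangle
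\]
vanishes at every Frobenius element above $\ell$. This function is continuous on the non-empty
open set $U\subset G_\Sigma$ of elements which fix $\mu_{p^\nu}$ but not $\mu_{p^\infty}$. By
Chebotarev's theorem it vanishes on $U$.

\emph{Commutators.} Let $G_0\subset G_\Sigma$ be the subgroup acting trivially on $\bar T$ and
on $\mu_{p^\infty}$. On $G_0$ the $\alpha_i$ and $\beta_i$ are homomorphisms, so they kill
every commutator $k=gg'g^{-1}g'^{-1}$ with $g,g'\in G_0$. For $\s\in U$ we get
$\Phi(\s k)=\Phi(\s)+\phi(k)$, so $\phi(k)=0$. Hence $\phi(gg')=\phi(kg'g)=\phi(g'g)$. This
means that
\[
B(g,g')=d\phi(g,g')=\sum_i\langle\alpha_i(g),\beta_i(g')\rangle
\]
is symmetric on $G_0$.

Choose $\tau\in G_\Sigma$ acting trivially on $\bar T$ and $\mu_p$, with non-trivial image in
$\Gamma$. It acts on $W$ by a scalar $u$ with $u^2\neq1$, and on $W'$ by $u^{-1}$. Replacing
$g$ by $\tau g\tau^{-1}$ multiplies $B(g,g')$ by $u$ and $B(g',g)$ by $u^{-1}$. So $B=0$.

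\emph{Conclusion.} As $\tau$ is central in $G_\Sigma/G_0$ and $u\neq1$, this group has no
cohomology with coefficients in $W$ or $W'$. Restriction to $G_0$ is thus injective on $H^1$.
The vectors $(\alpha_1(g),\dots,\alpha_s(g))$, for $g\in G_0$, span a $G_\Sigma$-stable subspace
of $W^s$. If it were proper, then by absolute irreducibility of $W$ a non-trivial linear
combination of the $\alpha_i$ would vanish on $G_0$. So it is all of $W^s$. Now $B=0$ forces
each $\beta_i$ to vanish on $G_0$, a contradiction.
\end{proof}

\begin{Lem}\label{LemGeneric}
Let $(A,\mathfrak n)$ be an artinian local ring with $\mathfrak n^e=0$, and let $M$ be an
$A$-module of finite length. Let $D$ be an $h\times(h+1)$ matrix with entries in $\mathfrak n$,
and let $X=(X_{ij})$ be a matrix of indeterminates of the same size. If
$\tilde z\in M[X]^{h+1}$ satisfies $(D+X)\tilde z\equiv0\bmod(X)^{2e}$, then
$\tilde z(0)\in w(D)M$.
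\end{Lem}
\begin{proof}
We may assume $h\geq1$. Put $Z=D+X$, so that $A[X]=A[Z]$. The minors $w_0(Z)$ and $w_1(Z)$
are non-proportional irreducible polynomials over $A/\mathfrak n$. By d\'evissage they form a
regular sequence on $M[Z]$. If $Zz=0$, then $w_iz_j=w_jz_i$ by Cramer's rule. So $z_0=w_0y$
for some $y$, and then $z=w(Z)y$. Thus the kernel of $Z$ on $M[Z]^{h+1}$ is $w(Z)M[Z]$; this
is the Hilbert--Burch theorem for the generic matrix.

We have $(X)^{2e}\subset((Z)+\mathfrak n)^{2e}\subset(Z)^{e+1}$. So $Z$ kills the homogeneous
components of $\tilde z$ of degree less than $e$ in the variables $Z$. Hence
$\tilde z\equiv w(Z)y\bmod(Z)^e$ for some $y$. Now set $X=0$. This sends $Z$ to $D$, and
$(Z)^e$ into $\mathfrak n^e=0$.
\end{proof}

\begin{Prop}\label{PropNorm}
Let $M$ be an $R$-module of finite type over $\zp$, and let
$z\in H^1_\Sigma((T\otimes M)_\Iw)\otimes_\Lambda\Lc$. Suppose that $z$ is a corestriction
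from $\Z[1/\Sigma m,\mu_m]$ for every squarefree $m$ prime to some fixed integer. Then
$z\in\w M_\Lc$.
\end{Prop}
\begin{proof}
The submodule $\w M_\Lc$ is $p$-adically closed in $M_\Lc^{h_0+1}$. So we may assume that $M$
is a module over $S=R/\m^e$. Then $A=S_\Lc=S((Y))$ is an artinian local ring with residue
field $\kappa$, and the $e$-th power of its maximal ideal is zero. Let $h=\dim H^2_\Sigma(W)$,
so that $\dim H^1_\Sigma(W)=h+1$. Put $r=h(h+1)$.

Let $S'=S[X_1,\dots,X_r]/(X)^{2e}$, and choose $\nu\geq1$ with $(1+X_i)^{p^\nu}=1$ in $S'$. By
lemma \ref{LemCup}, there are primes $\ell_1,\dots,\ell_r\equiv1\bmod p^\nu$, outside $\Sigma$
and prime to the fixed integer, such that the cup products with the $\chi_{\ell_i}$ form a
basis of $\Hom_\kappa(H^1_\Sigma(W),H^2_\Sigma(W))$. Let $m=\prod\ell_i$. Lift $\chi_{\ell_i}$
to a character $\chi_i$ of conductor $\ell_i$ with values in $\Z/p^\nu$. The character
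\[
g\mapsto\prod_i(1+X_i)^{\chi_i(g)}
\]
defines a map $S[\Gal(\Q(\mu_m)/\Q)]\to S'$ compatible with the augmentations. Let $T'$ be
$T\otimes_RS'$ twisted by the inverse of this character.

The complex $\RG(\Z[1/\Sigma m],T'_\Iw)\otimes_\Lambda\Lc$ is perfect over the local ring
$A'=A[X]/(X)^{2e}$, and its residual complex computes the cohomology of $W$. It is therefore
represented by an $h\times(h+1)$ matrix $\tilde D$ with entries in the maximal ideal. The
constant term $D$ of $\tilde D$ represents $\RG(\Z[1/\Sigma],T_\Iw)\otimes A$. In particular
$w(D)M_\Lc=\w M_\Lc$ inside $H^1$ (appendix \ref{App}).

Modulo $\m$, the coefficient of $X_i$ in $\tilde D$ is the connecting map
$H^1_\Sigma(W)\to H^2_\Sigma(W)$ of the first-order deformation in the direction $X_i$. Up to
sign, this is the cup product with $\chi_{\ell_i}$. So the linear parts of the $r$ entries of
$\tilde D-D$ form a basis of the linear forms. After an automorphism of the augmented
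$A$-algebra $A'$, these entries are the indeterminates themselves.

By Shapiro's lemma, corestriction from $\Q(\mu_m)$ is induced by the augmentation of the group
ring, which factors through $S'$. So $z$ is the constant term of an element of the kernel of
$\tilde D$ on $(M_\Lc\otimes_AA')^{h+1}$. Lemma \ref{LemGeneric} gives $z\in w(D)M_\Lc$.
\end{proof}

\subsection{Saturation of the Hecke algebra}
In this subsection $\Sigma\neq\{p\}$. A \emph{level} is an integer $N=N_0p^a$ whose set of prime
divisors is $\Sigma$, with $N_0\geq5$ prime to $p$.

Let $X_N$ be the compactified modular curve over $\Q_p$ which classifies elliptic curves with
an embedding of $\mu_N$. Division by $\mu_N$ identifies it with $X_1(N)$. Let $\Xc_N$ be the
normalization in $X_N$ of the projective $j$-line over $\zp$, and $\omega_N$ its relative
dualizing sheaf. We use three standard facts.
\begin{enumerate}
\item[(a)] The scheme $\Xc_N$ is regular, proper and flat over $\zp$
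\cite[Theorem 5.1.1, Chapter 10]{KM}.
\item[(b)] The moduli scheme of generalized elliptic curves over $\zp$ with an embedding of
$\mu_N$ is a smooth open subscheme $\Uc_N\subset\Xc_N$. It contains the cusp $\infty$ and has
irreducible special fibre \cite[\S\S9.3, 12.3]{DI}. So a holomorphic differential on $X_N$
extends to $\Uc_N$ if and only if its $q$-expansion is integral.
\item[(c)] For a regular proper flat curve with a section, $\mathrm{Pic}^0$ is the identity
component of the N\'eron model of the Jacobian \cite[Theorem 9.5/4]{BLR}. By
\cite[Theorem 8.4/1]{BLR} and duality, $H^0(\Xc_N,\omega_N)$ is thus the cotangent space of the
N\'eron model of $J_1(N)$. In particular it is stable under $\End(J_1(N))\otimes\zp$.
\end{enumerate}

\begin{Lem}\label{LemNeron}
Let $\eta\in H^0(X_N,\Omega^1)$ have integral $q$-expansion. For $s$ large, its pullback to
$X_{Np^s}$ lies in $H^0(\Xc_{Np^s},\omega_{Np^s})$.
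\end{Lem}
\begin{proof}
Take $s$ so large that $p^s\eta$ extends to a K\"ahler differential on $\Xc_N$. K\"ahler
differentials map canonically to the dualizing sheaf \cite[\S6.4]{Liu}. As $\omega_{Np^s}$ is
invertible and $\Xc_{Np^s}$ is normal, it suffices to consider a generic point $y$ of the
special fibre.

Let $A$ be the strict henselization of the local ring at $y$. Since $y$ lies over the generic
point of the $j$-line in characteristic $p$, the curve $\mathbf E$ has good ordinary reduction
over $A$. The \'etale quotient of $\mathbf E[p^\infty]$ is then constant. Over $\Frac A$,
compose the level structure $\mu_{p^{a+s}}\to\mathbf E[p^\infty]$ with the projection to this
quotient, and let $\mu_{p^i}$ be the kernel.

Suppose $i\geq a$. Then $\mu_{p^a}$ maps isomorphically to the generic fibre of the connected
part of $\mathbf E[p^a]$. By Cartier duality this isomorphism extends over $A$. So $y$ maps to
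$\Uc_N$, where $\eta$ is a K\"ahler differential by (b).

Suppose $i<a$. Then $\mu_{p^{a+s-i}}$ is constant over $\Frac A$, so $A$ contains
$B=\zp[\mu_{p^{s+1}}]$. Some \'etale neighbourhood $U$ of $y$ is therefore a regular flat
$B$-scheme. The image of $\Omega^1_{U/\zp}$ in $\omega_{U/\zp}$ is contained in
$\omega_{U/B}=\mathfrak d\,\omega_{U/\zp}$, where $\mathfrak d$ is the different of $B$. As
$p^s$ divides $\mathfrak d$, we get $p^s\eta\in p^s\omega_{U/\zp}$.
\end{proof}

\begin{Prop}\label{PropSat}
Let $b=(b_N)\in\varprojlim R_N[1/p]$. If $b_NH_N\subset H_N$ for every level $N$, then
$b\in R$.
\end{Prop}
\begin{proof}
Extend $b_N$ by zero on the other local factors of the Hecke algebra. It is then an element of
$\End(J_1(N))\otimes\Q_p$ which preserves the Tate module, so it lies in
$\End(J_1(N))\otimes\zp$. By (c), it preserves $H^0(\Xc_N,\omega_N)$. The action of $b$ commutes
with pullback of differentials. By lemma \ref{LemNeron} and (b), it follows that $b$ preserves
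the differentials with integral $q$-expansion, at every level.

For $n$ prime to $\Sigma$, let $t_n\in R_N$ be the element which acts on $q$-expansions as the
$n$-th Hecke operator. For $x:R_N\to E$, the differential
$\eta_x=\sum_{(n,\Sigma)=1}x(t_n)q^n\,dq/q$ is a newform with its Euler factors at $\Sigma$
removed. It has level $N\prod_{\ell\in\Sigma}\ell^2$, and $b\eta_x=x(b_N)\eta_x$.

Let $\varphi:R_N\to\zp$ be a linear form. As $R_N$ is reduced, $\varphi=\sum_xc_xx$ with
$c_x\in E$. The differential $\eta=\sum c_x\eta_x$ has coefficients $\varphi(t_n)\in\zp$. So
$b\eta$ has integral $q$-expansion, and its first coefficient is
$\sum c_xx(b_N)=\varphi(b_N)$. Since $\varphi(b_N)\in\zp$ for every $\varphi$, we have
$b_N\in R_N$.
\end{proof}

\subsection{End of the proof}
By \eqref{EqEuler}, if $\z_{\Sigma\cup\{\ell\}}$ exists, then its image in $\Delta_\Sigma$
satisfies conjecture \ref{ConjWeak}. To prove that conjecture we may therefore assume
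$\Sigma\neq\{p\}$. For each modular point $x$, expand
\[
\lambda_x=\sum_{i\in\Z}a_i(x)Y^i\in\Oc_\Lc[1/p].
\]

\subsubsection{Weight two}
Let $N$ be a level and choose $c$. Let $\lambda_N\in(R_N\otimes E)_\Lc$ be the element with
components $\lambda_x$, for $x:R_N\to E$. Project the classes of weight $2$ to $H_N$. Theorem
\ref{TheoCurve}(3), applied to all the degeneracy maps, gives
\begin{equation}\label{EqWeightTwo}
\cz_N(1,\xi)=\mu_c\,\lambda_N\,\w\,\delta_N(1,\xi)^-,\qquad\mu_c=(c^2-c^u\s_c)(c^2-c^v\s_c).
\end{equation}
By \eqref{EqTransc}, $\mu_c$ and the Euler factors of theorem \ref{TheoCurve}(2) are units of
$R_{N,\Lc}$. So proposition \ref{PropNorm} applies, and $\cz_N(1,\xi)\in\w M_{N,\Lc}$. Each
$w_x$ is a non-zero vector over the field $\Oc_\Lc[1/p]$, so we may cancel $\w$ and obtain
\[
\lambda_N\,\delta_N(1,\xi)^-\in M_{N,\Lc}.
\]
The classes $\delta_N(1,\xi)^-$ generate $M_N$. Hence each coefficient
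$(a_i(x))_x\in R_N\otimes E$ of $\lambda_N$ preserves $M_N$, and so preserves $H_N$. Since $H_N$
is a faithful $R_N$-module, this coefficient lies in $R_N[1/p]$. These elements are compatible
as $N$ varies. By proposition \ref{PropSat} they come from an element $a_i\in R$.

Put $\lambda=\sum a_iY^i$. Its image at level $N$ is $\lambda_N$, so $a_i\to0$ in $R$ as
$i\to-\infty$.

\subsubsection{Higher weights}
Let $x=(f,k-1)$, with $f$ of weight $k$. We claim that $x(\lambda)=\lambda_x$.

Choose a level $N$ divisible by that of $f$. Scale the map $\pi$ of theorem \ref{TheoCurve}(3)
so that its image lies in $T_x$. By lemma \ref{LemMom}, there is a $\xi$ such that
$\pi\delta_N(P_\xi,\xi)^-=bt$ with $b\in\Oc$ non-zero.

Let $n\geq1$ and $c\equiv1\bmod6Np^n$. The map $\pi\circ\mom_n:H(Np^n,2)\to T_x/p^n$ commutes
with the $T'(\ell)$, which generate $R$ topologically. So it factors through $H_{Np^n}$ and is
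$R[G_\Sigma]$-linear. Applying it to \eqref{EqWeightTwo} at level $Np^n$ gives
\[
\pi\big(\cz_N(P_\xi,\xi)\big)\equiv(1-\s_c)^2\,b\,x(\lambda)\,w_x\pmod{p^n}.
\]
Now apply theorem \ref{TheoCurve}(3) to each monomial of $P_\xi$. The left side equals
$\lambda_xw_x$ times an element of $\Oc_\Iw$ congruent to $(1-\s_c)^2b$ modulo $p^n$. As $1-\s_c$
is a unit of $\Lc$, the coordinates of $b(\lambda_x-x(\lambda))w_x$ lie in
$p^n(\Oc_\Lc+\lambda_x\Oc_\Lc)$. This holds for all $n$, which proves the claim.

\subsubsection{Absence of poles}
At the points $x=(f,2)$ of weight $3$, theorem \ref{TheoKato}(3) and lemma \ref{LemLambda} give
$\lambda_x\in\Oc_\Iw[1/p]$. So $x(a_i)=0$ for $i<0$. By \eqref{EqDense}, $a_i=0$ for $i<0$. Thus
$\lambda\in R_\Iw$.

\subsubsection{Descent to $R$}
Put $\lambda_0=a_0\in R$. Suppose that a modular point $x'$ is the twist of a modular point $x$
by $\theta^{-1}$, with $\theta$ a character of $\Gamma$. Then $x'=\theta\circ x_\Iw$ and
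$x'_\Iw=\Tw_\theta\circ x_\Iw$, so $w_{x'}=\Tw_\theta(w_x)$. Lemma \ref{LemTwist} gives
\begin{equation}\label{EqTw}
\lambda_{x'}=\Tw_\theta(\lambda_x).
\end{equation}
Take $x=(f,1)$ of weight $2$ and $\theta$ of finite order. Setting $Y=0$ in \eqref{EqTw} gives
$\theta(x_\Iw(\lambda_0))=x'(\lambda_0)=\theta(\lambda_x)$. As $\theta$ is arbitrary,
$x_\Iw(\lambda_0)=\lambda_x$. These points $x$ separate the elements of $R$, so
$\tw(\lambda_0)=\lambda$. Hence $x_\Iw(\lambda_0)=\lambda_x$ at all points $(f,k-1)$, and by
\eqref{EqTw} at all modular points. So $\z_\Sigma=\lambda_0\mathbf e$ satisfies conjecture
\ref{ConjWeak}.

Finally, let $\Sigma$ be arbitrary again and let $x$ be any modular point. The map $x_\Iw$ is
local, so $\lambda_0$ is a unit if and only if $\lambda_x$ is a unit. By lemma \ref{LemLambda},
this is Kato's main conjecture at $x$. Theorem \ref{TheoMain} is proved, and theorem
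\ref{TheoIntro} follows with corollary \ref{CorSpec}.\qed

\paragraph{Concluding remarks:}
(i) Proposition \ref{PropNorm} does not use modularity. Its proof applies to any residually
absolutely irreducible representation of rank at least $2$ over a complete noetherian local
ring with finite residue field, provided its minus part has rank one.

(ii) The extra pole that Kato's divisibility allows for potentially multiplicative forms of
weight $2$ is excluded here because the negative coefficients already vanish in weight $3$.

(iii) The argument does not cover reducible $\rhobar$. Irreducibility is used both in lemma
\ref{LemCup} and in the decomposition $H_N=T\otimes M_N$.

\appendix
\section{Determinants of two-term complexes}\label{App}
Let $S$ be a complete noetherian local ring with finite residue field of characteristic $p$,
and let $T_S$ be a deformation of $\rhobar$ to $S$, unramified outside $\Sigma$. The complex
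$\RG(\Z[1/\Sigma],T_S)$ is perfect and commutes with derived tensor product of the coefficients
\cite[Chapters 3 and 4]{Nek}. Its residual cohomology lies in degrees $1$ and $2$, because
$\rhobar$ is irreducible and $p$ is odd. By Tate's formula, $\dim H^1-\dim H^2=\dim\bar T^-=1$.
So the complex is represented by a matrix $D:S^{h+1}\to S^h$. The same holds after base change
to any local ring.

Let $w(D)=(w_0,\dots,w_h)$, where $w_i$ is $(-1)^i$ times the minor of $D$ obtained by deleting
the column $i$. Then $Dw(D)=0$. If $M$ is a module and $z\in M^{h+1}$ satisfies $Dz=0$, Cramer's
rule gives $w_iz_j=w_jz_i$.

The inverse determinant of the complex is $\bigwedge^{h+1}S^{h+1}\otimes(\bigwedge^hS^h)^{-1}$.
Contraction with the rows of $D$ maps it to $H^1$ and sends the standard basis to $w(D)$, with a
suitable sign convention. This map commutes with base change. It is independent of the
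representative: over a local ring, every representative is the sum of a minimal one and an
identity matrix, and the minimal one is unique up to isomorphism. In particular, the submodule
$w(D)M$ of $H^1$ with coefficients in $M$ depends only on the complex.

\end{document}
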